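\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{Supersymmetric transformations for coupled channels with arbitrary thresholds and long-range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large-distance form of the superpotential of a coupled-channel SUSY transformation is determined for any pattern of equal and different thresholds, under a condition on the potential that is necessary and sufficient. For different thresholds, the diagonal limit found by Samsonov, Sparenberg and Baye for exponentially decreasing potentials is shown to hold exactly when the local averages of the potential tend to zero. At a degenerate threshold the superpotential may rotate forever. The decay bounds that exclude this are characterized, and the limit is calculated, Coulomb tails included. It is also proved that the iterated SUSY partners of the zero potential are dense among all integrable potentials, whatever the thresholds.
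\end{abstract}

\section{Introduction}

Supersymmetric (SUSY) transformations give a practical solution of the single-channel inverse scattering problem. For coupled channels \cite{amado} the theory is much less complete. With different thresholds, coupling is produced by the non-conservative transformations of \cite{ssfb}, and the review \cite{review} describes the analysis of this case as preliminary. A recent numerical approach through the Marchenko equation is given in \cite{khokhlov}.

The effect of a transformation on the Jost matrix depends on the limit at infinity of the superpotential $U$. The main theorem of Samsonov, Sparenberg and Baye \cite[Theorem 2]{ssb} states that $U\to\diag(\pm\kappa_i)$, where $\kappa_i$ are the factorization wave numbers, and gives a rule for the signs. It assumes that all thresholds are different and that the potential $V$ decreases exponentially. Pupasov {\it et al} \cite{pssb} found a non-diagonal limit when all thresholds are equal and $V$ is an uncoupled sum of centrifugal and short-range terms. Two of the problems raised at the end of \cite{ssb} are to treat equal and different thresholds together, and to find out whether iterated transformations suffice for the inverse problem.

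Related results exist in the theory of differential equations. For one channel, the exact condition for $\psi'/\psi\to\pm\kappa$ is classical \cite[chapter XI]{hartman}. The Riccati equation with constant coefficients is described by means of Schubert cells in \cite{shayman}. Hermitian coefficients analytic at infinity are treated in \cite{elias}. Our tools are the methods of Perron, Hartman--Wintner and Levinson \cite{hartman,hw,eastham}.

The purpose of this paper is to remove both hypotheses of the theorem of \cite{ssb}. Theorem \ref{T1} gives the asymptotic form of $U$ for arbitrary thresholds under a necessary and sufficient condition on $V$. One might expect this condition always to imply that $U(\infty)$ exists, but this fails as soon as one threshold is degenerate. Theorem \ref{T2} gives the limit for a wide class of potentials, and Theorem \ref{T3} determines exactly which decay bounds guarantee it. Theorem \ref{T4} shows that chains of transformations of $V\equiv0$ approximate every integrable potential.

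Section 2 fixes the notation. Section 3 contains the asymptotic theorems and the transformation of the Jost matrix. Chains of transformations are studied in Section 4. Examples are given in Section 5 and conclusions in Section 6.

\section{Multichannel scattering}

We consider the $N$-channel equation
\begin{equation}\label{schr}
-\psi''+(\Delta+V)\psi=E\psi ,
\end{equation}
where $V(r)$ is real, symmetric and locally integrable on $(0,\infty)$. The diagonal matrix $\Delta$ has the distinct values $\Delta_1>\dots>\Delta_\nu$, in this order, with multiplicities $N_1,\dots,N_\nu$. Threshold $a$ is \emph{degenerate} if $N_a\ge2$. The $N\times N_a$ matrix $\iota_a$ is the inclusion of its channels in $\R^N$, and $V_{ab}=\iota_a^TV\iota_b$. Matrix norms are operator norms, and $c$ denotes constants. Unless an interval is specified, ``integrable'' means integrable near infinity.

We say that $V$ \emph{vanishes in the mean} if
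\begin{equation}\label{mean}
\lim_{r\to\infty}\ \sup_{0\le h\le1}\Big\|\int_r^{r+h}V(t)\,dt\Big\|=0 .
\end{equation}
This holds if $V\to0$ at any rate, or if $V\in L^p$ with $1\le p<\infty$. It also holds for unbounded oscillating entries such as $r\sin r^3$.

Let $k=(E-\Delta)^{1/2}$ have the values $k_a$, positive in open channels and with $\operatorname{Im}k_a\ge0$ in the others. If $V\in L^1(0,\infty)$ and $E>\Delta_1$, the Jost solution is defined by
\begin{equation}\label{volt}
f(k,r)=e^{ikr}+\int_r^\infty k^{-1}\sin[k(t-r)]\,V(t)f(k,t)\,dt .
\end{equation}
It is the only solution equal to $e^{ikr}+o(1)$ at infinity. As in \cite{ssb}, we put
\[
F(k)=f^T(k,0),\qquad G(k)=-f'^T(k,0),\qquad S(k)=k^{-1/2}F(-k)F^{-1}(k)k^{1/2}.
\]
The Wronskian $W[\phi,\psi]=\phi^T\psi'-\phi'^T\psi$ of two solutions is constant. The identity $W[\bar f,f]=2ik$ shows that the Jost matrix $F$ is invertible for $E>\Delta_1$.

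\section{Multichannel SUSY transformations}

A \emph{factorization solution} is an $N\times N$ solution $\sigma$ of \eqref{schr} at an energy $\cE$, whose columns are linearly independent solutions and which satisfies $W[\sigma,\sigma]=0$. Except in Proposition \ref{P1}, $\sigma$ is real and $\cE<\Delta_\nu$. The matrix $\kappa=(\Delta-\cE)^{1/2}$ then has the values $\kappa_1>\dots>\kappa_\nu>0$.

Where $\det\sigma\ne0$, the superpotential $U=\sigma'\sigma^{-1}$ is symmetric and
\begin{equation}\label{ric}
U'+U^2=\kappa^2+V .
\end{equation}
Conversely, every symmetric solution of \eqref{ric} is a superpotential, as one sees by solving $\sigma'=U\sigma$. The map $\psi\mapsto U\psi-\psi'$ takes solutions of \eqref{schr} to solutions for the partner potential
\begin{equation}\label{partner}
\tilde V=V-2U'=-V+2(U^2-\kappa^2).
\end{equation}

\subsection{Asymptotic form of the superpotential}

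Jost solutions need not exist under condition \eqref{mean}, so we use a substitute. The \emph{exponent} of a non-zero solution is $\lim r^{-1}\ln|\psi(r)|$. A \emph{Jost-type basis} at energy $\cE$ consists of $N\times N_a$ solutions $f_a^\pm$, $a=1,\dots,\nu$, such that each non-trivial combination of the columns of $f_a^\pm$ has exponent $\pm\kappa_a$. In such a basis we write
\begin{equation}\label{CD}
\sigma=\sum_a(f_a^+C_a+f_a^-D_a),\qquad
\cN_0=\R^N,\quad \cN_a=\ker C_1\cap\dots\cap\ker C_a ,
\end{equation}
and denote by $C$ the square matrix with block rows $C_a$. A non-zero vector $u$ lies in $\cN_a$ exactly when $\sigma u$ has exponent less than $\kappa_a$. Hence $\cN_a$ does not depend on the basis.

Our main theorem is the following.

\begin{Th}\label{T1}
For arbitrary thresholds and any $\cE<\Delta_\nu$, the following statements are equivalent.
\begin{itemize}
\item[(a)] $V$ vanishes in the mean.
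\item[(b)] For at least one factorization solution, $\det\sigma(r)\neq0$ at large $r$ and
\begin{equation}\label{Uas}
U(r)=\bigoplus_{a=1}^\nu\kappa_a\,[2P_a(r)-I]+o(1),\qquad r\to\infty,
\end{equation}
where $P_a(r)$ are orthogonal projectors in $\R^{N_a}$ such that $P_a(r+h)-P_a(r)\to0$ uniformly for $0\le h\le1$.
\item[(c)] The property in (b) holds for every factorization solution.
\end{itemize}
When they hold, a Jost-type basis exists and, for large $r$,
\begin{equation}\label{Ra}
\rank P_a(r)=R_a:=\dim\cN_{a-1}-\dim\cN_a .
\end{equation}
\end{Th}

Thus $R_a$ is the increase in rank when the rows $C_a$ are added to those of the higher thresholds. If all thresholds are different, \eqref{Uas} reads $U\to\diag(\pm\kappa_a)$, with a plus sign exactly when row $a$ of $C$ is independent of the preceding rows. This is the conclusion of \cite[Theorem 2]{ssb}, and \eqref{mean} is the weakest hypothesis under which it can hold.

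The proof uses two lemmas on a real or complex system
\begin{equation}\label{sys}
x'=[A+B(r)]x,\qquad \int_n^{n+1}\|B\|\,dr\to0\quad(n\to\infty),
\end{equation}
with $A$ constant. Let $\cX_\lambda$ be the sum of the generalized eigenspaces of $A$ for the eigenvalues with real part $\lambda$. For a given $\lambda$ we write $x=p+z$, with $p\in\cX_\lambda$ and $z\in\bigoplus_{\mu\ne\lambda}\cX_\mu$. The corresponding blocks of $A$ and $B$ are $A_1,A_2$ and $B_{ij}$. The first lemma is a form of the Perron and Hartman--Wintner theorems \cite[chapter X]{hartman}. We prove it because we need the estimate \eqref{Zest}.

\begin{lemma}\label{L1}
There are $\gamma>0$, an integer $r_0$, and for each $\lambda$ a matrix $Z_\lambda(r)$, $r\ge r_0$, such that the relation $z=Z_\lambda p$ is preserved by \eqref{sys} and
\begin{equation}\label{Zest}
\sup_{[n,n+1]}\|Z_\lambda\|\le c\sum_{m\ge r_0}e^{-\gamma|n-m|}\int_m^{m+1}\|B_{21}\|\,dr .
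\end{equation}
In particular $Z_\lambda\to0$. The solutions obeying this relation form a space $\cS_\lambda$, on which
\begin{equation}\label{red}
p'=(A_1+B_{11}+B_{12}Z_\lambda)p
\end{equation}
and, uniformly, $|x(r)|=e^{\lambda r+o(r)}|x(r_0)|$. The space of all solutions is $\bigoplus_\lambda\cS_\lambda$.
\end{lemma}

\begin{proof}
The relation $z=Zp$ is preserved if
\[
Z'=A_2Z-ZA_1+\mathcal R(Z),\qquad \mathcal R(Z)=B_{21}+B_{22}Z-ZB_{11}-ZB_{12}Z .
\]
The operator $Z\mapsto A_2Z-ZA_1$ has no eigenvalue on the imaginary axis. It therefore has a Green function with $\|\mathcal G(t)\|\le ce^{-2\gamma|t|}$. Choose $r_0$ so that $\eta=\sup_{n\ge r_0}\max_{ij}\int_n^{n+1}\|B_{ij}\|$ is small. Then $Z\mapsto\int_{r_0}^\infty\mathcal G(r-t)\mathcal R(Z)(t)\,dt$ is a contraction of the unit ball of bounded continuous functions. Let $Z_\lambda$ be its fixed point.

Put $\zeta_n=\sup_{[n,n+1]}\|Z_\lambda\|$ and $\beta_n=\int_n^{n+1}\|B_{21}\|$, both taken as zero for $n<r_0$. Then $\zeta\le g*(\beta+3\eta\zeta)$ with $g_n=ce^{-2\gamma|n|}$. The norm $\sum_n e^{\gamma|n|}|g_n|$ is submultiplicative under convolution. For small $\eta$ the inequality can thus be iterated, which gives \eqref{Zest}.

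Equation \eqref{red} follows by substitution. For any $\epsilon>0$ there is a Euclidean norm on $\cX_\lambda$ in which $|\operatorname{Re}\langle(A_1-\lambda)p,p\rangle|\le\epsilon|p|^2$. Since $\int_{r_0}^r\|B\|=o(r)$, this gives the growth estimate. Finally, $Z_\lambda\to0$ implies that the spaces $\cS_\lambda$ are independent, and $\dim\cS_\lambda=\dim\cX_\lambda$.
\end{proof}

Let $L$ be a linear space of solutions and $L(r)$ the space of their values at $r$. Let $K_\lambda\subset\cS_\lambda$ consist of the $\cS_\lambda$-components of the elements of $L\cap\bigoplus_{\mu\le\lambda}\cS_\mu$. Then $\sum_\lambda\dim K_\lambda=\dim L$. Let $K_\lambda(r)\subset\cX_\lambda$ be the space of the parts $p(r)$ of the solutions in $K_\lambda$. We measure the distance between subspaces by the norm of the difference of their orthogonal projectors.

\begin{lemma}\label{L2}
After decreasing $\gamma$ if necessary, the distance between $L(r)$ and $\bigoplus_\lambda K_\lambda(r)$ is $O(\delta(r))$, where $\delta(r)=e^{-\gamma r}+\max_\lambda\|Z_\lambda(r)\|$.
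\end{lemma}

\begin{proof}
Choose linear maps $\ell_\lambda:K_\lambda\to L$ such that $\ell_\lambda x-x\in\bigoplus_{\mu<\lambda}\cS_\mu$. Take $\gamma$ smaller than all gaps between the values of $\lambda$. By Lemma \ref{L1},
\[
|(\ell_\lambda x)(r)-p(r)|\le c\,\delta(r)|p(r)|
\]
uniformly for $x\in K_\lambda$. Hence the map $\sum_\lambda p_\lambda(r)\mapsto\sum_\lambda(\ell_\lambda x_\lambda)(r)$ from $\bigoplus K_\lambda(r)$ to $L(r)$ differs from the identity by $O(\delta)$. The two spaces have the same dimension, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (c) implies (b). By \eqref{ric},
\begin{equation}\label{intric}
\int_r^{r+h}V\,dt=U(r+h)-U(r)+\int_r^{r+h}(U^2-\kappa^2)\,dt ,
\end{equation}
so (b) implies (a).

Assume (a) and put
\begin{equation}\label{Q}
Q(r)=-\int_0^1dh\int_r^{r+h}V\,dt,\qquad \bar V(r)=\int_r^{r+1}V\,dt .
\end{equation}
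Both matrices are symmetric and tend to zero, and $V=Q'+\bar V$. The vector $x=(\psi,\psi'-Q\psi)$ satisfies \eqref{sys} with
\begin{equation}\label{AB}
A=\begin{pmatrix}0&I\\ \kappa^2&0\end{pmatrix},\qquad
B=\begin{pmatrix}Q&0\\ \bar V-Q^2&-Q\end{pmatrix}.
\end{equation}
The space $\cX_{\pm\kappa_a}$ consists of the vectors $(\iota_au,\pm\kappa_a\iota_au)$, and we identify it with $\R^{N_a}$. On $\cS_{\pm\kappa_a}$ the norms $|\psi|$ and $|x|$ are comparable at large $r$. Bases of these spaces therefore form a Jost-type basis.

Let $L$ be spanned by the columns of $\sigma$. Then $K_{\kappa_a}=f_a^+C_a\cN_{a-1}$, which has dimension $R_a$. Define $P_a(r)$ as the orthogonal projector on $K_{\kappa_a}(r)$.

Because $Q$ is symmetric, the Wronskian equals the constant form $\omega(x,y)=x_1^Ty_2-x_2^Ty_1$. This form vanishes on $L(r)$. Every sequence $r_n\to\infty$ has a subsequence along which all the spaces $K_{\pm\kappa_a}(r_n)$ converge, say to $\Lambda_a^\pm\subset\R^{N_a}$. By Lemma \ref{L2}, $L(r_n)$ tends to their direct sum $\Lambda$, so $\omega$ vanishes on $\Lambda$.

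For $u\in\Lambda_a^+$ and $v\in\Lambda_a^-$ the value of $\omega$ is $-2\kappa_au^Tv$. Thus $\Lambda_a^+\perp\Lambda_a^-$. Since $\dim\Lambda=\sum N_a$, these two spaces are orthogonal complements in $\R^{N_a}$ for every $a$. Therefore $\Lambda$ is the graph of $\bigoplus\kappa_a[2\lim P_a(r_n)-I]$.

As the sequence was arbitrary, $L(r)$ is a graph for all large $r$. This means that $\det\sigma(r)\ne0$, and $L(r)$ is then the graph of $U-Q$. Formula \eqref{Uas} follows. In particular $U^2\to\kappa^2$, so \eqref{intric} and (a) give $P_a(r+h)-P_a(r)\to0$ uniformly in $h$.
\end{proof}

\begin{cor}\label{C1}
If $V$ vanishes in the mean, so does $\tilde V$. If $V$ is integrable, so is $\tilde V$.
\end{cor}

\begin{proof}
The first statement follows from \eqref{partner}. For large $r$, the space $\bigoplus K_\lambda(r)$ is the graph of a bounded matrix $U_0(r)$, and $U-Q-U_0=O(\delta)$ by Lemma \ref{L2}. Since $U_0=\pm\kappa_a$ on $K_{\pm\kappa_a}(r)$, we have $U_0^2=\kappa^2$. Hence $U^2-\kappa^2=O(\delta+\|Q\|)$. If $V$ is integrable, so are $Q$ and $B$, and so is $\delta$ by \eqref{Zest}.
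\end{proof}

\begin{cor}
If $V$ vanishes in the mean, every choice of integers $0\le R_a\le N_a$ occurs. With $R=\sum R_a=\rank C$, the corresponding superpotentials depend on
\[
\tfrac12R(R+1)+\sum_{a\le b}R_a(N_b-R_b)
\]
parameters.
\end{cor}

\begin{proof}
Write $f^\pm=(f_1^\pm,\dots,f_\nu^\pm)$. The constant $W[f^-,f^-]$ is zero because $f^-$ decreases. By changes $f^-\to f^-T$ and $f^+\to f^++f^-T'$, which do not affect $C$, we may also arrange $W[f^+,f^+]=0$ and $W[f^-,f^+]=I$. The condition $W[\sigma,\sigma]=0$ then says that $C^TD$ is symmetric. The space $L$ is thus given by an arbitrary subspace $\Ran C$ and an arbitrary symmetric form on it. A subspace with given $R_a$ is specified by the $R_a$-dimensional spaces $C_a\cN_{a-1}\subset\R^{N_a}$ and by arbitrary linear maps $C_a\cN_{a-1}\to(C_b\cN_{b-1})^\perp$ for $b>a$. Adding the dimensions gives the result.
\end{proof}

The same lemmas apply to the remaining factorization energies.

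\begin{prop}\label{P1}
Let $V$ vanish in the mean.
\begin{itemize}
\item[(i)] If $\cE>\Delta_\nu$, the determinant of every real factorization solution has arbitrarily large zeros.
\item[(ii)] If $\cE=\Delta_\nu$, $\sigma$ is real and $\det\sigma\ne0$ at large $r$, then \eqref{Uas} holds with $\kappa_\nu=0$.
\item[(iii)] If $\cE$ is not real and no threshold is degenerate, then $U\to\diag(\pm\kappa_a)$ for every complex factorization solution.
\end{itemize}
\end{prop}

\begin{proof}
We use \eqref{AB} with $\kappa^2=\Delta-\cE$. Let $\cE\ge\Delta_\nu$ and suppose that $\det\sigma\neq0$ for $r\ge r_1$. For a unit vector $e$ put $\xi=e^T(U-Q)e$. From $(U-Q)'=\kappa^2+\bar V-U^2$ we get $\xi'\le c-\xi^2/2$, with $c$ independent of $e$. This bounds $\xi$ from above. It also gives $\xi\ge-2\sqrt c$, since otherwise $\xi$ would reach $-\infty$ at a finite distance. So $U$ is bounded, and every limit point $\Lambda$ of $L(r)$ is a graph.

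The space $\cX_0$ now corresponds to the channels with $\Delta_a\le\cE$. As before, $\Lambda$ splits into blocks of the form \eqref{Uas} for the other thresholds and the graph in $\cX_0$ of a symmetric matrix $X_0$. For every real $t$, the space $e^{tA}\Lambda$ is also a limit point. Hence, on the channels of $\cX_0$, the equation $X'=\kappa^2-X^2$ with $X(0)=X_0$ has a solution on the whole real line. The function $\xi=e^TXe$ satisfies $\xi'\le e^T\kappa^2e-\xi^2\le-\xi^2$. If it were non-zero somewhere, it would blow up in one direction. So $X=0$ and $\kappa^2=0$ on these channels, which proves (i) and (ii).

In case (iii) take $\operatorname{Re}\kappa_a>0$. The numbers $2(\operatorname{Re}\kappa_a)^2=|\Delta_a-\cE|+\Delta_a-\operatorname{Re}\cE$ are distinct, so each $\cX_\lambda$ is a complex line. By Lemma \ref{L2}, $L(r)$ tends to a sum of $N$ of these lines. Since $\omega$ vanishes on this sum, it contains exactly one line for each channel.
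\end{proof}

Part (iii) fails at a degenerate threshold. For two channels with the same $\kappa$ and $V=0$, the unbounded matrix $U=-\kappa I+e^{2\kappa r}nn^T$, with $n=(1,i)^T$, solves \eqref{ric}.

\subsection{The limit at a degenerate threshold}

If $R_a$ equals $0$ or $N_a$, the projector $P_a$ is constant. In the other cases its convergence requires more than \eqref{mean}. The next theorem puts conditions only on the couplings that involve threshold $a$. They may be checked in any frame whose total rotation is finite.

\begin{Th}\label{T2}
Let $V$ vanish in the mean and fix $a$. Let $O(r)$ be orthogonal and absolutely continuous for large $r$, with $O'$ integrable and $O(\infty)$ commuting with $\Delta$. Suppose that $\hat V=O^T(\Delta+V)O-\Delta$ satisfies:
\begin{itemize}
\item[(i)] $\hat V_{aa}-\diag(v_1,\dots,v_{N_a})$ is integrable for some functions $v_1\ge\dots\ge v_{N_a}$;
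\item[(ii)] the sequence $\int_n^{n+1}\|\hat V_{ab}\|\,dr$ is square summable for each $b\ne a$, as is the case if $\hat V_{ab}\in L^1+L^2$.
\end{itemize}
Then $P_a(\infty)$ exists for every factorization solution.

More precisely, put $i$ and $j$ in the same group when $v_i-v_j$ is integrable. Let $\pi_1,\pi_2,\dots$ be the coordinate projectors of the successive groups, and let $O_a=\iota_a^TO(\infty)\iota_a$. There is a Jost-type basis with
\begin{equation}\label{fplus}
f_a^+=[\iota_aO_a+o(1)]\sum_\alpha e^{\mu_\alpha(r)}\pi_\alpha,\qquad
\mu_\alpha'\to\kappa_a,\quad \mu_\alpha-\mu_{\alpha+1}\to+\infty .
\end{equation}
In this basis, with $K=C_a\cN_{a-1}$,
\begin{equation}\label{Plim}
\Ran P_a(\infty)=O_a\bigoplus_\alpha\pi_\alpha\big(K\cap\ker\pi_1\cap\dots\cap\ker\pi_{\alpha-1}\big).
\end{equation}
\end{Th}

We use Levinson's theorem \cite[Theorem 1.3.1]{eastham} in the following form. Let $m_i$ be real continuous functions such that, for $i<j$, the difference $m_i-m_j$ is the sum of a non-negative and an integrable function. If $B_0$ is integrable, the system $p'=[\diag(m_i)+B_0]p$ has a fundamental matrix $[I+o(1)]\exp\int^r\diag(m_i)$.

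\begin{proof}
Integration by parts shows that $O^TVO$ vanishes in the mean. Since $O^T\Delta O\to\Delta$, the same is true of $\hat V$ and of each $v_i$. By Theorem \ref{T1} for one channel, the equation $m'+m^2=\kappa_a^2+v_i$ has, for large $r$, solutions $m_i^\pm\to\pm\kappa_a$.

Let $\hat V_*$ and $\kappa_*$ be the blocks of $\hat V$ and $\kappa$ on the channels of all other thresholds. Let $Q_*$ be obtained from $\hat V_*$ by \eqref{Q}. We introduce new variables $y_\pm$ by
\[
O^T\psi=y_++y_-,\qquad O^T\psi'=M^+y_++M^-y_-,\qquad
M^\pm=\diag(m_i^\pm)\oplus(\pm\kappa_*+Q_*).
\]
This change of variables has an invertible limit at infinity.

Omit for a moment $O'$, the integrable term in (i), and the couplings in (ii). The channels of threshold $a$ then obey exactly $y_{\pm,i}'=m_i^\pm y_{\pm,i}$. The other channels obey the system \eqref{AB} for $\hat V_*$, written in the eigenbasis of $A$. The omitted terms enter linearly, with bounded factors. Since $M^\pm$ are block diagonal, the couplings in (ii) only link threshold $a$ to the other thresholds.

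We thus obtain a system \eqref{sys} with $A=\kappa\oplus(-\kappa)$. For $\lambda=\kappa_a$, the matrix $A_1+B_{11}-\diag(m_i^+)$ is integrable, and the sequences $\int_n^{n+1}\|B_{12}\|$ and $\int_n^{n+1}\|B_{21}\|$ are square summable. By \eqref{Zest} and Young's inequality, $\sup_{[n,n+1]}\|Z_\lambda\|$ is square summable too. Hence $B_{12}Z_\lambda$ is integrable, and \eqref{red} reads $p'=[\diag(m_i^+)+B_0]p$ with $B_0$ integrable.

For $i<j$, the difference $d=m_i^+-m_j^+$ tends to zero and satisfies
\[
d'+(m_i^++m_j^+)d=v_i-v_j\ge0 .
\]
Its negative part therefore decreases exponentially. Integrating the equation shows that $d$ is integrable if $v_i-v_j$ is, and that $\int^\infty d=+\infty$ otherwise. Put $\mu_\alpha=\int^rm_i^+$ for one index $i$ of group $\alpha$. After its columns are multiplied by constants, Levinson's fundamental matrix becomes $Y=[I+o(1)]\sum_\alpha e^{\mu_\alpha}\pi_\alpha$. The corresponding solutions in $\cS_{\kappa_a}$ satisfy \eqref{fplus}.

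The proof of Theorem \ref{T1}, carried out in the present variables, shows that $P_a(r)$ is the projector on $O_aY(r)K$, up to $o(1)$. Choose a basis of $K$ adapted to the subspaces $K\cap\ker\pi_1\cap\dots\cap\ker\pi_{\alpha-1}$. If $\pi_\alpha u$ is the first non-zero component of a basis vector $u$, then $e^{-\mu_\alpha}Yu\to\pi_\alpha u$. These limits are linearly independent, which proves \eqref{Plim}.
\end{proof}

The exponents $1$ in (i) and $2$ in (ii) are optimal in the following strong sense.

\begin{Th}\label{T3}
Let $w_{ab}=w_{ba}$ be non-increasing functions on $[0,\infty)$ that tend to zero. The limit $U(\infty)$ exists for all potentials with $\|V_{ab}(r)\|\le w_{ab}(r)$ and all their factorization solutions if and only if, for every degenerate threshold $a$,
\begin{equation}\label{sharp}
\int_0^\infty w_{aa}\,dr<\infty\qquad\text{and}\qquad\int_0^\infty w_{ab}^2\,dr<\infty\quad(b\ne a).
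\end{equation}
\end{Th}

\begin{proof}
For sufficiency, use Theorem \ref{T1} at the non-degenerate thresholds and Theorem \ref{T2}, with $O=I$ and $v_i=0$, at the others.

For necessity we construct $U$ on two or three channels and define $V$ by \eqref{ric}. On the remaining channels we take $U=\kappa$ and $V=0$.

Suppose that $\int w_{aa}=\infty$. On two channels of threshold $a$ put
\begin{equation}\label{rot}
U=\kappa_a\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},\qquad
\theta=\frac1{\kappa_a}\int_0^rw_{aa}\,dt .
\end{equation}
Then $U^2=\kappa_a^2$, so $V=U'$ has norm $w_{aa}$. The matrix $U$ has no limit.

Suppose next that $w=w_{ab}$ is not square integrable. Put $\beta(r)=\eta\int_r^{r+1}w\,dt$ with $\eta>0$. Then $\beta\le\eta w$, $|\beta'|\le\eta w$ and $\int\beta^2=\infty$. By Theorem \ref{T1} for one channel, for large $r$ there are solutions $u_\pm\to\pm\kappa_a$ and $u_0\to\kappa_b$ of
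\[
u_\pm'+u_\pm^2=\kappa_a^2-\beta^2,\qquad u_0'+u_0^2=\kappa_b^2-2\beta^2 .
\]
Define $\theta$ by $\theta'=-\beta^2/(u_+-u_-)$. On two channels of threshold $a$ and one of threshold $b$ put
\[
U=\begin{pmatrix}J&g\\ g^T&u_0\end{pmatrix},\quad
J=\rho\begin{pmatrix}u_+&0\\0&u_-\end{pmatrix}\rho^T,\quad
g=\beta\rho\begin{pmatrix}1\\1\end{pmatrix},\quad
\rho=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.
\]
The matrix $\rho^T(J'+J^2+gg^T)\rho$ has diagonal entries $\kappa_a^2$ and off-diagonal entries $\theta'(u_+-u_-)+\beta^2=0$. Thus $V_{aa}=0$. The equation for $u_0$ gives $V_{bb}=0$. The only coupling is $g'+(J+u_0)g$. For large $r$ its norm is at most $\sqrt2\,(3+\kappa_a+\kappa_b)\eta w$, which does not exceed $w$ if $\eta$ is small. At smaller $r$ we set $V=0$ and continue $\sigma$. Since $\theta\to-\infty$, the block $J$ has no limit.
\end{proof}

\subsection{Transformation of the Jost matrix}

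We call a transformation \emph{regular} if $\det\sigma\ne0$ on the whole of $[0,\infty)$. The first formula in \eqref{jost} below was obtained in \cite[Theorem 3]{ssb} for different thresholds and exponential decrease.

\begin{cor}\label{C3}
Let $V\in L^1(0,\infty)$, with arbitrary thresholds. One can choose $f_a^+=e^{\kappa_ar}[\iota_a+o(1)]$, and then
\begin{equation}\label{Uinf}
U(\infty)=\bigoplus_a\kappa_a(2P_a-I),
\end{equation}
where $P_a$ is the orthogonal projector on $C_a\cN_{a-1}$. For a regular transformation, $\tilde V\in L^1(0,\infty)$ and, for $E>\Delta_1$,
\begin{equation}\label{jost}
\begin{split}
\tilde F&=[U(\infty)-ik]^{-1}[FU(0)+G],\\
\tilde G&=\tilde FU(0)-(E-\cE)[U(\infty)-ik]^{-1}F .
\end{split}
\end{equation}
\end{cor}

\begin{proof}
Theorem \ref{T2} with $O=I$, $v_i=0$ and $m_i^\pm=\pm\kappa_a$ gives \eqref{Uinf}. Corollary \ref{C1} gives $\tilde V\in L^1(0,\infty)$. Since $U(\infty)$ commutes with $k$, the solution $\tilde f=(Uf-f')[U(\infty)-ik]^{-1}$ equals $e^{ikr}+o(1)$. It is therefore the Jost solution for $\tilde V$. By \eqref{ric}, $\tilde f'=(E-\cE)f[U(\infty)-ik]^{-1}-U\tilde f$. Setting $r=0$ and transposing gives \eqref{jost}.
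\end{proof}

\section{Iterated SUSY partners of the zero potential}

Let $\cB$ be the set of potentials obtained from $V\equiv0$ by finite chains of regular transformations, with real factorization energies below all thresholds. The zero potential has $F=I$ and $G=-ik$. By Corollary \ref{C3}, every element of $\cB$ is integrable on $(0,\infty)$ and has a Jost matrix rational in $k_1,\dots,k_\nu$.

For $\varepsilon\ge0$, let $\cV_\varepsilon$ be the Banach space of real symmetric potentials with norm $\|V\|_\varepsilon=\int_0^\infty e^{\varepsilon r}\|V(r)\|\,dr$.

\begin{Th}\label{T4}
For arbitrary thresholds and every $\varepsilon\ge0$, the set $\cB\cap\cV_\varepsilon$ is dense in $\cV_\varepsilon$.
\end{Th}

We shall show that pairs of transformations generate a dense set of directions at every potential. We first construct the decreasing solution at large negative energy from its Riccati equation, in the manner of \cite{simon}.

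Fix $V_0\in\cV_\varepsilon$ and let $\mathcal U$ be the ball $\|V-V_0\|_\varepsilon<1/4$. Choose $s_0\ge\varepsilon+3$ so large that $-s_0^2<\Delta_\nu$ and
\[
\sup_{r\ge0}\int_0^\infty e^{-2s_0t}\|\Delta+V_0(r+t)\|\,dt\le\tfrac14 .
\]
For $V\in\mathcal U$, $q=\Delta+V$ and $\operatorname{Re}s\ge s_0$, the right-hand side of
\[
m(r)=-\int_0^\infty e^{-2st}\,[q-m^2](r+t)\,dt
\]
is a contraction of the unit ball of bounded continuous matrix functions. Its fixed point $m$ is symmetric, analytic in $s$, and real for real $s$. It depends continuously on $V$ in the supremum norm, and it satisfies $m'+m^2-2sm=q$.

Let $Y'=mY$, $Y(0)=I$ and $\Psi=e^{-sr}Y$. Then $\Psi$ is an everywhere invertible solution of \eqref{schr} at $E=-s^2$, with $\Psi'\Psi^{-1}=m-s$. Integrating $Y''-2sY'=qY$ gives $2s(Y-I)=[mY]_0^r-\int_0^rqY\,dt$. Hence
\begin{equation}\label{Yest}
\|m\|\le1,\qquad\|Y\|\le e^r,\qquad\|Y-I\|\le c\,e^r/|s| ,
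\end{equation}
with $c$ independent of $s$.

The next lemma is a matrix form of the double commutation method \cite{gt}.

\begin{lemma}\label{L3}
Let $s\ge s_0$, let $X$ be a constant real symmetric matrix with $\|X\|\le1$, and let $\Gamma(r)=\int_r^\infty\Psi^T\Psi\,dt$. The map
\[
T_{s,X}V=V+2\,[\Psi X(I+\Gamma X)^{-1}\Psi^T]'
\]
is a product of two regular transformations and is continuous from $\mathcal U$ to $\cV_\varepsilon$. As $t\to0$,
\[
T_{s,tX}V=V+2t(\Psi X\Psi^T)'+O(t^2)
\]
in $\cV_\varepsilon$, uniformly on $\mathcal U$. Moreover $(\Psi X\Psi^T)'\in\cV_\varepsilon$ depends continuously on $V$.
\end{lemma}

\begin{proof}
First transform with $\sigma=\Psi$, so that $U=m-s$. At the same energy the new equation is $(d/dr-U)(d/dr+U)\psi=0$. Put $\sigma_1=(\Psi^T)^{-1}(I+\Gamma X)$. Then $\sigma_1'+U\sigma_1=-\Psi X$, so $\sigma_1$ solves this equation. It is invertible everywhere because $\|\Gamma\|\le1/4$. The matrix
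\[
U_1=\sigma_1'\sigma_1^{-1}=-U-\Psi X(I+\Gamma X)^{-1}\Psi^T
\]
is symmetric, and $V-2U'-2U_1'=T_{s,X}V$.

By \eqref{Yest}, $\Psi$ and $\Psi'$ are $O(e^{-(s-1)r})$ uniformly on $\mathcal U$. At each $r$ they depend continuously on $V$. The other statements follow by dominated convergence and by expanding $(I+t\Gamma X)^{-1}$.
\end{proof}

The following completeness property is a linearized version of the Borg--Marchenko uniqueness theorem.

\begin{lemma}\label{L4}
For $V=V_0$, the functions $(\Psi X\Psi^T)'$, with $s\ge s_0$ and $X$ real symmetric, span a dense subspace of $\cV_\varepsilon$.
\end{lemma}

\begin{proof}
A continuous functional on $\cV_\varepsilon$ has the form $V\mapsto\int\operatorname{tr}(\Phi V)\,dr$, with $\Phi$ symmetric and $\|\Phi(r)\|\le ce^{\varepsilon r}$. Suppose that it annihilates all these functions. Then the symmetric matrix $\int_0^\infty(\Psi^T\Phi\Psi'+\Psi'^T\Phi\Psi)\,dr$ vanishes for real $s\ge s_0$. By analyticity it vanishes for $\tau=\operatorname{Re}s>s_0$. Dividing by $-2s$ gives
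\[
\int_0^\infty e^{-2sr}\,Y^T\Big[\Phi-\frac{\Phi m+m\Phi}{2s}\Big]Y\,dr=0 .
\]
By \eqref{Yest},
\[
\Big\|\int_0^\infty e^{-2sr}\Phi\,dr\Big\|\le\frac c{|s|}\int_0^\infty e^{(2-2\tau)r}\|\Phi\|\,dr .
\]
We take the $L^2$ norm along the line $\operatorname{Re}s=\tau$ and use Plancherel's theorem. With $n(\tau)^2=\int_0^\infty e^{-4\tau r}\|\Phi\|^2dr$ we obtain, for any $b>0$,
\[
n(\tau)\le c\,\tau^{-1/2}\int_0^\infty e^{(2-2\tau)r}\|\Phi\|\,dr
\le c_b\,\tau^{-1/2}\big[n(\tau)+e^{-2\tau b}\big].
\]
The last step uses the Cauchy--Schwarz inequality on $[0,b]$ and the bound on $\Phi$ on $[b,\infty)$. The constant $c_b$ does not depend on $\tau$. Thus $n(\tau)\le e^{-2\tau b}$ for all large $\tau$, which forces $\Phi=0$ almost everywhere on $[0,b]$. Since $b$ is arbitrary, the Hahn--Banach theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\mathcal C$ be the closure of $\cB\cap\cV_\varepsilon$, and suppose that some $V_*\in\cV_\varepsilon$ lies outside $\mathcal C$. We use Ekeland's principle \cite{ekeland}: a continuous non-negative function $\phi$ on a non-empty complete metric space has a point $V_0$ such that $\phi(V)\ge\phi(V_0)-\frac12\operatorname{dist}(V,V_0)$ for all $V$. This gives $V_0\in\mathcal C$ with
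\begin{equation}\label{ek}
\|V-V_*\|_\varepsilon\ge d-\tfrac12\|V-V_0\|_\varepsilon\quad(V\in\mathcal C),\qquad d=\|V_0-V_*\|_\varepsilon>0 .
\end{equation}
By Lemma \ref{L4} there is a finite sum $H=\sum_{j=1}^n2(\Psi_jX_j\Psi_j^T)'$ with $\|H-(V_*-V_0)\|_\varepsilon\le d/4$. Here $\Psi_j$ corresponds to $V_0$ and to a value $s_j\ge s_0$.

By Lemma \ref{L3}, the maps $T_{s,X}$ send $\cB\cap\mathcal U$ into $\cB\cap\cV_\varepsilon$. By continuity they send $\mathcal C\cap\mathcal U$ into $\mathcal C$. For small $t>0$ it follows that
\[
V_t=T_{s_n,tX_n}\cdots T_{s_1,tX_1}V_0=V_0+tH+o(t)
\]
belongs to $\mathcal C$. We have $\|V_t-V_*\|_\varepsilon\le d-\frac34td+o(t)$ and $\|V_t-V_0\|_\varepsilon\le\frac54td+o(t)$. Inserting these bounds in \eqref{ek} and letting $t\to0$ gives $\frac34\le\frac58$, a contradiction.
\end{proof}

\begin{cor}
For every $V\in L^1(0,\infty)$ there are potentials in $\cB$ whose Jost and scattering matrices converge to those of $V$, uniformly on compact subsets of $E>\Delta_1$. If $V\in\cV_\varepsilon$ with $\varepsilon>\sqrt{\Delta_1-\Delta_\nu}$, the Jost matrices can be made to converge uniformly on the whole real energy axis, thresholds included.
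\end{cor}

\begin{proof}
On compact subsets of $E>\Delta_1$, the kernel $k^{-1}\sin[k(t-r)]$ is bounded. Iterating \eqref{volt} then shows that $F$ depends continuously on $V\in L^1$, uniformly in $E$. The same holds for $S$ because $F$ is invertible.

For arbitrary real $E$, divide a column of $f$ belonging to threshold $b$ by $e^{ik_br}$. With $u=t-r$, the kernel becomes $k_a^{-1}\sin(k_au)e^{ik_bu}$. Since $|\operatorname{Im}k_a-\operatorname{Im}k_b|\le\sqrt{\Delta_1-\Delta_\nu}$, its modulus is at most $u\,e^{u\sqrt{\Delta_1-\Delta_\nu}}\le ce^{\varepsilon t}$. So \eqref{volt} defines $F$ at all real energies, and $F$ depends continuously on $V\in\cV_\varepsilon$, uniformly in $E$. Theorem \ref{T4} now gives both statements.
\end{proof}

\section{Examples}

\subsection{Coulomb tails}

Let $V=\mathcal Z/r$ plus an integrable term, with $\mathcal Z$ constant and symmetric. Centrifugal terms of any order are included. The couplings $\mathcal Z_{ab}/r$ are square integrable. Theorem \ref{T2} therefore applies with a constant block-diagonal $O$ that diagonalizes $\mathcal Z_{aa}$. The groups are the eigenspaces of $\mathcal Z_{aa}$, so $P_a(\infty)$ exists and commutes with $\mathcal Z_{aa}$.

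Take three channels with $N_1=1$ and $N_2=2$. Let $\Ran C$ be the plane orthogonal to $(n_1,n_2,n_3)$, where $n_3\ne0$ and $n_2^2+n_3^2=1$. Then $R_1=R_2=1$, and $C_2\cN_1$ is spanned by $(n_3,-n_2)$. For $\mathcal Z=0$, formula \eqref{Uinf} gives
\[
U(\infty)=\kappa_1\oplus\kappa_2\begin{pmatrix}1-2n_2^2&-2n_2n_3\\-2n_2n_3&1-2n_3^2\end{pmatrix}.
\]
For $\mathcal Z=\diag(z_1,z_2,z_3)$ with $z_2>z_3$, formula \eqref{Plim} gives instead $U(\infty)=\diag(\kappa_1,\kappa_2,-\kappa_2)$. An arbitrarily small difference of charges thus acts on the limit like a difference of thresholds.

\subsection{Non-oscillating tails of any range}

Let $V=V_1+V_2$, where $V_2$ is integrable and $V_1\to0$ has its entries in a Hardy field containing the real constants. A Hardy field is a field of germs of real functions at infinity that is closed under differentiation. For instance, the entries may be finite sums of terms $c\,r^{-\alpha}(\ln r)^\beta$, with $\alpha>0$ as small as one likes.

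Elements of a Hardy field are eventually monotone and of constant sign, and the real closure of a Hardy field is again a Hardy field \cite{rosenlicht}. A symmetric matrix over a real closed field can be diagonalized orthogonally over that field. Let $O$ diagonalize $\Delta+V_1$ in this way, with decreasing eigenvalues. Its entries are bounded and eventually monotone, so $O'$ is integrable. In the limit, $O(\infty)^T\Delta O(\infty)=\Delta$. The matrix $\hat V$ is diagonal up to an integrable term, and Theorem \ref{T2} applies at every threshold. Hence $U(\infty)$ always exists for such potentials, however slowly they decrease.

\subsection{A rotating two-channel potential}

For two equal thresholds, take $\theta=\ln(1+r)$ in the matrix $U$ of \eqref{rot}. It is the superpotential of a regular transformation of
\[
V=\frac{\kappa}{1+r}\begin{pmatrix}-\sin\theta&\cos\theta\\ \cos\theta&\sin\theta\end{pmatrix},
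\]
and $\tilde V=-V$. This smooth potential has the size of a Coulomb tail and an integrable derivative. Nevertheless $U(\infty)$ does not exist.

\section{Conclusion and perspectives}

Vanishing in the mean is the exact condition for the asymptotic form \eqref{Uas}, for every pattern of thresholds. It is preserved by the transformations, so the result applies at each step of a chain. With different thresholds it is also the exact condition for the diagonal limit of \cite{ssb}. With degenerate thresholds, \eqref{sharp} is the exact condition on decay bounds for a limit to exist, and \eqref{Plim} gives its value.

Theorem \ref{T4} shows that regular first-order transformations with real factorization energies are enough to approximate any integrable coupled-channel interaction. It is an existence result. It gives neither the length of the chain needed for a given accuracy nor a way to find its parameters from open-channel data. These questions are not settled here. Neither is the behaviour of the superpotential at the origin for singular potentials.

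\end{document}
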